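\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
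\DeclareMathSymbol{\sha}{\mathord}{cyr}{"58}

\begin{document}

\title{The Tate-Shafarevich group for elliptic curves with complex
multiplication over the split prime $\Z_p$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ with complex multiplication by an
imaginary quadratic field $K$. Write $g_{E/\Q}$ for the rank of $E(\Q)$,
and $t_{E/\Q,p}$ for the $\Z_p$-corank of the $p$-primary part of the
Tate-Shafarevich group $\sha(E/\Q)$. Conjecturally $t_{E/\Q,p}$ is always
zero. Coates, Liang and Sujatha \cite{CLS1} proved that, given
$\epsilon>0$,
\begin{equation}\label{cls}
t_{E/\Q,p}\leq (1+\epsilon)p-g_{E/\Q}
\end{equation}
for all large primes $p$ of good ordinary reduction. In \cite{CLS2} they
replaced $1+\epsilon$ by $1/2+\epsilon$.

Such a prime splits in $K$, say $p\cO_K=\fp\fp^*$, and the proof of
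\eqref{cls} passes through the unique $\Z_p$-extension $K_\infty$ of $K$
unramified outside $\fp$. It bounds the valuation, at one point of
$p\Z_p$, of the characteristic power series of the Selmer group of $E$ over
$K_\infty$. As the polynomials $T^d-p$ show, this does not bound the number
of zeros of the power series, and so it does not bound the corank of the
Tate-Shafarevich group over $K_\infty$. Our purpose is to extend
\eqref{cls} from the bottom of this tower to the whole of it.

Ranks and coranks are unchanged by isogeny, so we may suppose that
$\End_K(E)=\cO_K$. Let $K_n$ be the subfield of $K_\infty$ of degree $p^n$
over $K$. For $0\leq n\leq\infty$, put
$$
g_n=\cO_K\text{-rank of }E(K_n),\qquad
t_n=\Z_p\text{-corank of }\sha(E/K_n)(\fp),
$$
where $(\fp)$ indicates the $\fp$-primary part. Then $g_0=g_{E/\Q}$ and
$t_0=t_{E/\Q,p}$ (see \cite[\S2]{CLS1}).

\begin{thm}\label{t1}
Let $E/\Q$ have complex multiplication, and let $0<\epsilon<1/4$. There is
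an effectively computable $c(E,\epsilon)$ such that, for every prime
$p\geq c(E,\epsilon)$ of good ordinary reduction,
\begin{equation}\label{quad}
t_n\leq (3/4+\epsilon)p^2-g_n\qquad\text{for all }0\leq n\leq\infty.
\end{equation}
Moreover $E(K_\infty)=E(K_1)$, and $t_n=t_1$ for all $1\leq n<\infty$.
\end{thm}

The second result says exactly when a linear bound, with a smaller constant
than that of \eqref{cls}, holds throughout the tower. The only obstruction
lies in the first layer.

\begin{thm}\label{t2}
The number $c(E,\epsilon)$ can be chosen so that, for the same primes $p$,
the following are equivalent.
\begin{itemize}
\item[(i)] $L(E/K_1,s)$ and $L(E/K,s)$ vanish to the same order at $s=1$.
\item[(ii)] $g_1+t_1=g_0+t_0$.
\item[(iii)] $t_n\leq (5/8+\epsilon)p-g_n$ for all $0\leq n\leq\infty$.
\end{itemize}
\end{thm}

We expect (i) to hold for all large $p$, but we have not been able to prove
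this; the difficulty is described at the end of \S3. We also point out
that, for $n=0$ alone, our bounds do not improve on \cite{CLS2}. What is
new is that they hold for all $n$, including $n=\infty$.

\medskip

The number $g_\infty+t_\infty$ is the Iwasawa $\lambda$-invariant of $E$
over $K_\infty$. Gillard \cite{Gi} and Schneps \cite{Sc} proved that the
corresponding $\mu$-invariant is zero, but we know of no earlier bound for
this $\lambda$-invariant which is polynomial in $p$. For comparison, over
the cyclotomic $\Z_p$-extension of $\Q$, Geng and Zhai \cite{GZ} have
recently shown that $\lambda<\exp(p^{4/5})$ for any $E/\Q$ and all large
ordinary $p$; see also \cite{St} for the non-vanishing of $L$-values in
that tower. For $p$ fixed and twists of large $\fp$-power conductor,
general non-vanishing theorems are given in \cite{KS} and \cite{Xu}.

As in \cite{CLS1}, we apply the product formula to an algebraic $L$-value.
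The idea of bounding Iwasawa invariants by archimedean sizes is older (see,
for example, \cite{Fe}), and it is also used in \cite{GZ}. We take the
central value of the twist by a character of $\Gal(K_\infty/K)$ of order
$p^n$. The functional equation shows that the $\fp$-adic $L$-function
governs its valuation above $\fp^*$ as well as above $\fp$. This gains a
factor of two, which is enough to bound $\lambda$ when $n=1$ or $2$,
provided the central value is not zero. We prove that it is not zero when
$n=2$. For this we use Galois averaging, after Rohrlich \cite{Ro}, with a
mollifier, after Chinta \cite{Ch}. Our counting arguments are modelled on
\cite{BKS} and \cite{BFKS}, and we need the estimate of Heath-Brown and
Konyagin \cite{HK} for Heilbronn's sum, a form of which also appears in
\cite{St}.

\section{$\fp$-adic $L$-functions and the product formula}

From now on, $E$ is any elliptic curve over an imaginary quadratic field
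$K\subset\bar\Q\subset\C$ with $\End_K(E)=\cO_K$. Thus $K$ has class number
one. Let $d_K$ be its discriminant, $\psi$ the Gr\"ossencharacter of $E$,
and $\ff=f\cO_K$ the conductor of $\psi$. Fix a global minimal Weierstrass
equation for $E$, and write its period lattice as $\cL=\Omega\cO_K$.

The letter $p$ denotes a prime which splits in $K$ as $\fp\fp^*$, and which
is large in terms of $E$; in particular, $p\nmid 6N\ff$. Put
$\varpi=\psi(\fp)$, a generator of $\fp$. Constants implied by $\ll$,
$\asymp$ and $O$ are effectively computable and, unless we say otherwise,
depend only on $E$ and $\epsilon$.

Put $\Gamma=\Gal(K_\infty/K)$ and $\Gamma_n=\Gal(K_\infty/K_n)$. For
$0\leq n\leq\infty$, the $\fp^\infty$-Selmer group lies in an exact
sequence
\begin{equation}\label{sel}
0\to E(K_n)\otimes_{\cO_K}(K_\fp/\cO_\fp)\to\Sel_\fp(E/K_n)
\to\sha(E/K_n)(\fp)\to0.
\end{equation}
Write $X_\fp(E/K_n)$ for its Pontryagin dual. A choice of topological
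generator of $\Gamma$ makes $X_\fp(E/K_\infty)$ a finitely generated
torsion $\Z_p[[T]]$-module (see \cite[\S2]{CLS1}). We write its
characteristic power series as
$$
B(T)=p^{\mu_\fp}P(T),
$$
where $P(T)$ is a distinguished polynomial, of degree $\lambda_\fp$ say.

By class field theory, $\Gal(K_n/K)$ is identified with
$$
G_n=(\cO_K/\fp^{n+1})^\times/U_n,
$$
where $U_n$ is the subgroup of order $p-1$, the Artin symbol of an ideal
$\alpha\cO_K$ corresponding to the class of $\alpha$. For $n\geq1$, let
$\cC_n$ be the set of complex characters of $G_n$ of exact order $p^n$.
They have conductor $\fp^{n+1}$, and we write $q=p^{n+1}$ for its norm. The
mean of a function over $\cC_n$ is denoted by $\langle\,\cdot\,\rangle_n$.
Put
$$
L_\chi=L(\bar\psi\chi,1),\qquad \xi_\chi=\Omega^{-1}L_\chi
\qquad(\chi\in\cC_n).
$$
The theorems of the Introduction will be deduced from the following result.

\begin{thm}\label{main}
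Let $0<\epsilon<1/4$. For all split primes $p$ larger than an effectively
computable number depending only on $E$ and $\epsilon$, the following hold.
\begin{itemize}
\item[(a)] $\mu_\fp=0$ and $\lambda_\fp\leq(3/4+\epsilon)p(p-1)$.
\item[(b)] $L_\chi\neq0$ for all $\chi\in\cC_n$ and all $n\geq2$.
\item[(c)] If $L_\chi\neq0$ for some $\chi\in\cC_1$, then
$\lambda_\fp\leq(5/8+\epsilon)(p-1)$.
\end{itemize}
\end{thm}

We begin with the behaviour of the numbers $\xi_\chi$ away from $p$.

\begin{lem}\label{alg}
Let $n\geq1$ and $\chi\in\cC_n$. Then $\xi_\chi$ is algebraic, and
$|\rho(\xi_\chi)|=|\xi_{\rho\circ\chi}|$ for all $\rho\in\Gal(\bar\Q/K)$.
There is a positive integer $c_1$, depending only on $E$, such that
$c_1\xi_\chi$ is integral at all primes not dividing $p$.
\end{lem}

\begin{proof}
Let $\cE(z)=\cE_1^*(z,\cL)$ be the Eisenstein series of weight one. It is
the odd $\cL$-periodic function which differs from the Weierstrass function
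$\zeta(z,\cL)$ by an $\R$-linear function of $z$. Put $g=f\varpi^{n+1}$ and
$z_0=\Omega/g$, and let $F$ be the ray class field of $K$ modulo $g$. It is
classical (see \cite{GS} or \cite[II.3]{dS}) that $\cE(z_0)\in F$, and that
\begin{equation}\label{eis}
\xi_\chi=g^{-1}\sum_{\sigma\in\Gal(F/K)}\chi(\sigma)\,\sigma(\cE(z_0)).
\end{equation}
Hence $\xi_\chi$ is algebraic, and $\rho(\xi_\chi)$ is the product of
$\xi_{\rho\circ\chi}$ with a root of unity.

The order of $z_0$ in $\C/\cL$ is $r=r_0q$, where $r_0$ is the least
positive integer in $\ff$. For $1\leq j\leq r-2$, put
$\ell_j=\cE((j+1)z_0)-\cE(jz_0)-\cE(z_0)$. The linear terms cancel, so the
addition formula for $\zeta(z,\cL)$ gives
$$
\ell_j^2=\wp((j+1)z_0,\cL)+\wp(jz_0,\cL)+\wp(z_0,\cL).
$$
The $x$-coordinate of a non-zero $r$-division point is a root of the square
of the $r$-th division polynomial, which lies in $\cO_K[x]$ and has leading
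coefficient $r^2$. Since $\wp-x$ is a constant in $\frac1{12}\cO_K$, it
follows that $12r\ell_j$ is an algebraic integer. But the sum of the
$\ell_j$ telescopes to $-r\cE(z_0)$. Thus $12r^2\cE(z_0)$ is an algebraic
integer, and by \eqref{eis} we may take $c_1=12r_0^3$.
\end{proof}

We next recall Hecke's functional equation (see \cite[\S3.3]{Mi}). Put
$Q=|d_K|\,N\ff\cdot q/4\pi^2$. For $\chi\in\cC_n$, the function
$L(\bar\psi\chi,s)$ is entire, and
\begin{equation}\label{fe}
Q^{s/2}\Gamma(s)L(\bar\psi\chi,s)
=W_\chi\,Q^{(2-s)/2}\Gamma(2-s)L(\psi\bar\chi,2-s).
\end{equation}
As $\ff$ is prime to $\fp$, the Gauss sum which defines $W_\chi$ factors by
the Chinese remainder theorem, and one finds
\begin{equation}\label{root}
W_\chi=W_E\left(\frac{\bar\varpi}{\sqrt p}\right)^{n+1}
\frac{\tau(\chi)}{\sqrt q},\qquad
\tau(\chi)=\sum_{a\in(\cO_K/\fp^{n+1})^\times}\chi(a)\,\mathbf e(a).
\end{equation}
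Here $W_E$ is the root number of $\bar\psi$, an algebraic number of
absolute value one, and $\mathbf e$ is the faithful additive character of
$\cO_K/\fp^{n+1}$ given by
$$
\mathbf e(fa)=\exp\left(2\pi i\Tr_{K/\Q}
\left(a\varpi^{-n-1}/\sqrt{d_K}\right)\right).
$$
The number $\tau(\chi)$ lies in the field of $q$-th roots of unity, which
has only one prime above $p$, and $\tau(\chi)\overline{\tau(\chi)}=q$.
Therefore $\tau(\chi)/\sqrt q$ is a unit at all primes above $p$.

The link with the Selmer group is provided by the following known theorem.
We normalize the valuation of $\C_p$ by $\ord_p(p)=1$.

\begin{thm}[Main conjecture and interpolation]\label{mc}
Let $\iota:\bar\Q\to\C_p$ be any embedding which induces $\fp$ on $K$. Let
$n\geq1$ and $\chi\in\cC_n$. Then there is a root of unity $\zeta$ of order
$p^n$ such that
\begin{equation}\label{int}
\ord_p B(\zeta-1)=\frac{n+1}{2}+\ord_p\iota(\xi_\chi).
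\end{equation}
\end{thm}

\noindent Indeed, Rubin's theorem \cite{Ru}, in the form stated in
\cite[Theorem 2.5]{CLS1}, says that $B(T)$ is, up to a unit, the branch
through $\psi$ of the $\fp$-adic $L$-function of $E$. By
\cite[Theorem II.4.12]{dS}, the value of this $\fp$-adic $L$-function at
$\psi\bar\chi$ is the product of a unit $\fp$-adic period, the unit
$(\varpi/p)^{n+1}$, a Gauss sum for a character of order $p^n$ and
conductor $q$, and $\xi_\chi$. We have just seen that such a Gauss sum has
valuation $(n+1)/2$.

\medskip

Since $B(T)$ has coefficients in $\Z_p$, the left side of \eqref{int}
depends only on $n$. We denote it by $v_n$. Thus $v_n$ is finite if and
only if $L_\chi\neq0$ for one $\chi\in\cC_n$, and then $L_\chi\neq0$ for
all of them.

\begin{lem}\label{conj}
Let $\chi\in\cC_n$, and let $\iota^*:\bar\Q\to\C_p$ be any embedding which
induces $\fp^*$ on $K$. Then $\ord_p\iota^*(\xi_\chi)=v_n$.
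\end{lem}

\begin{proof}
The lattices $\cL$ and $\bar\cL=(\bar\Omega/\Omega)\cL$ both have their
Weierstrass invariants in $K$, so $\bar\Omega/\Omega$ is algebraic. Hence
$\kappa=W_E\bar\Omega/\Omega$ is a non-zero algebraic number depending only
on $E$. As $p$ is large, $\kappa$ is a unit above $p$. By \eqref{fe} and
\eqref{root},
$$
\xi_\chi=\kappa\left(\frac{\bar\varpi}{\sqrt p}\right)^{n+1}
\frac{\tau(\chi)}{\sqrt q}\;\overline{\xi_\chi}.
$$
Apply to this the embedding $\iota(x)=\iota^*(\bar x)$, which induces
$\fp$. Since $\iota(\bar\varpi)$ is a unit, we obtain
$$
\ord_p\iota(\xi_\chi)=-\frac{n+1}2+\ord_p\iota^*(\xi_\chi).
$$
Now compare with \eqref{int}.
\end{proof}

\begin{prop}\label{prod}
Let $n\geq1$, and assume that $v_n$ is finite. Then
$$
p^{2v_n}\ll p^{(n+1)/2}\,\langle|L_\chi|^2\rangle_n.
$$
\end{prop}

\begin{proof}
Fix $\chi\in\cC_n$. Let $F$ be a finite Galois extension of $\Q$ containing
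$K$, $\xi_\chi$ and the values of $\chi$, and put $d=[F:K]$. Of the $2d$
embeddings of $F$ in $\C_p$, exactly $d$ induce $\fp$. By Theorem \ref{mc}
and Lemma \ref{conj},
$$
\ord_p N_{F/\Q}(\xi_\chi)=d\left(2v_n-\frac{n+1}2\right).
$$
By Lemma \ref{alg}, $N_{F/\Q}(c_1\xi_\chi)$ is a non-zero element of
$\Z[1/p]$. Consequently
$$
p^{d(2v_n-(n+1)/2)}\leq|N_{F/\Q}(c_1\xi_\chi)|
=c_1^{2d}\prod_{\rho\in\Gal(F/K)}|\xi_{\rho\circ\chi}|^2.
$$
Since $p$ is unramified in $K$, the group $\Gal(F/K)$ acts transitively on
$\cC_n$. It remains to take $d$-th roots, and to bound the geometric mean
by the arithmetic mean.
\end{proof}

The analytic input is the following proposition, which is proved in \S3.

\begin{prop}\label{an}
For each $\epsilon>0$, we have
\begin{equation}\label{ms}
\langle|L_\chi|^2\rangle_1\ll p^{1/4+\epsilon},\qquad
\langle|L_\chi|^2\rangle_2\ll p^{\epsilon}.
\end{equation}
Moreover, if $p$ exceeds an effectively computable number depending only on
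$E$, then $L_\chi\neq0$ for some $\chi\in\cC_2$.
\end{prop}

Granting this, we prove Theorem \ref{main}. Let $\zeta$ have order $p^n$.
Since $P(\zeta-1)\equiv(\zeta-1)^{\lambda_\fp}\bmod p$, we have
\begin{equation}\label{wp}
v_n<1\quad\Longrightarrow\quad\mu_\fp=0\ \text{ and }\
\lambda_\fp=p^{n-1}(p-1)v_n.
\end{equation}
By Proposition \ref{an}, $v_2$ is finite, and Proposition \ref{prod} then
gives $p^{2v_2}\ll p^{3/2+\epsilon}$. Hence $v_2\leq3/4+\epsilon<1$ for
large $p$, and (a) follows from \eqref{wp}. If $n\geq2$, the degree of
$\zeta-1$ over $\Q_p$ is at least $p(p-1)>\lambda_\fp$. Thus
$P(\zeta-1)\neq0$, so $v_n$ is finite, and this proves (b). Under the
hypothesis of (c), $v_1$ is finite and $p^{2v_1}\ll p^{5/4+\epsilon}$.
Hence $v_1\leq5/8+\epsilon<1$ for large $p$, and we apply \eqref{wp} once
more.
\qed

\medskip

We turn to Theorem \ref{t1}. Put
$V=X_\fp(E/K_\infty)\otimes_{\Z_p}\Q_p$. This space has dimension
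$\lambda_\fp$, and $T$ acts on it with characteristic polynomial $P$. As
$E$ has good ordinary reduction at $\fp$ and $\fp^*$, Mazur's control
theorem (\cite{Ma}, see also \cite[\S4]{Gr}) says that the restriction map
$$
\Sel_\fp(E/K_n)\to\Sel_\fp(E/K_\infty)^{\Gamma_n}
$$
has finite kernel and cokernel for each finite $n$. In view of \eqref{sel},
this gives
\begin{equation}\label{ctl}
X_\fp(E/K_n)\otimes_{\Z_p}\Q_p\simeq V_{\Gamma_n},\qquad
g_n+t_n=\dim V_{\Gamma_n}\leq\lambda_\fp.
\end{equation}

Let $1\leq n<\infty$. We saw above that $P(\zeta-1)\neq0$ when $\zeta$ has
order $p^j$ with $j\geq2$, and so $V_{\Gamma_n}=V_{\Gamma_1}$. By
\eqref{sel} and \eqref{ctl}, $\Gamma_1$ therefore acts trivially on
$E(K_n)\otimes_{\cO_K}K_\fp$. In other words, $\sigma R-R$ is a torsion
point for all $R\in E(K_n)$ and $\sigma\in\Gamma_1$.

Now every torsion point of $E(K_\infty)$ lies in $E(K)$. Indeed, there is
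no $\fp$-torsion, because $K(E_\fp)$ has degree $p-1$ over $K$. A point
killed by an ideal prime to $\fp$ generates an extension of $K$ unramified
at $\fp$, whereas $K_\infty/K$ is totally ramified at $\fp$. It follows
that $\sigma\mapsto\sigma R-R$ is a homomorphism from the $p$-group
$\Gal(K_n/K_1)$ to the torsion subgroup of $E(K)$, and it is zero since $p$
is large.

Thus $E(K_\infty)=E(K_1)$, and \eqref{ctl} gives $t_n=t_1$. As
$E(K_\infty)$ is finitely generated and $\mu_\fp=0$, the sequence
\eqref{sel} also gives $g_\infty+t_\infty=\lambda_\fp$. The bound
\eqref{quad} now follows from \eqref{ctl} and Theorem \ref{main}(a).
\qed

\medskip

Finally, we prove Theorem \ref{t2}. By Deuring's theorem,
$$
L(E/K_1,s)=L(E/K,s)\prod_{\chi\in\cC_1}L(\bar\psi\chi,s)L(\psi\bar\chi,s).
$$
So (i) holds if and only if $v_1$ is finite, that is, if and only if the
irreducible polynomial $((1+T)^p-1)/T$ does not divide $P(T)$. By
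\eqref{ctl}, this is equivalent to (ii), and when it fails we have
$g_1+t_1\geq p-1$. For large $p$ this last inequality contradicts (iii), so
(iii) implies (i). Conversely, (i) implies (iii) by Theorem \ref{main}(c),
since $g_n+t_n\leq\lambda_\fp$ for all $n\leq\infty$.
\qed

\section{Mean values of the twisted $L$-functions}

In this section we prove Proposition \ref{an}. Here $n$ is $1$ or $2$, all
ideals are prime to $\fp$, and $\psi(\fa)=0$ if $\fa$ is not prime to
$\ff$. The value of $\epsilon$ may change from line to line. We use two
elementary facts repeatedly. For $x\geq1$, the number of integral ideals
prime to $\fp$ of norm at most $x$ is $\asymp x$; and the number $d(\fa)$
of divisors of $\fa$ is $\ll(N\fa)^\epsilon$.

Let $A_n(x)$ be the number of integral ideals of norm at most $x$ whose
class in $G_n$ is trivial. Let $J_n(x)$ be the number of ordered pairs of
integral ideals of norm at most $x$ having the same class in $G_n$.

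\begin{lem}\label{A}
For all $x\geq1$ and all integers $k\geq1$, we have
$$
A_n(x)\ll x^\epsilon\left(p^{1/k}+xp^{-n/k}\right),
$$
where the implied constant may also depend on $k$.
\end{lem}

\begin{proof}
Distinct elements of $\cO_K$ which are congruent modulo $\fp^{n+1}$ are at
distance at least $\sqrt q$ from each other. So a residue class contains
$O(1+x/q)$ elements of norm at most $x$. Summing over the $p-1$ classes in
$U_n$ gives $A_n(x)\ll p+xp^{-n}$. A product of $k$ ideals counted by
$A_n(x)$ is counted by $A_n(x^k)$, and the divisor bound shows that
$A_n(x)^k\ll x^\epsilon A_n(x^k)$. The lemma follows.
\end{proof}

\begin{lem}\label{J}
Put $\theta_1=1/4$ and $\theta_2=0$. For all $x\geq1$, we have
$$
J_n(x)\ll x\left(p^{\theta_n+\epsilon}+xp^{-n}\right).
$$
\end{lem}

\begin{proof}
Let $\mathcal R$ be the group of fractional ideals with trivial class in
$G_n$. Write each $\fr\in\mathcal R$ as $(\alpha/\beta)\cO_K$, with
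$\alpha$ and $\beta$ coprime elements of $\cO_K$, and put
$h(\fr)=\max(N\alpha,N\beta)$. We first show that
\begin{equation}\label{ht}
\#\{\fr\in\mathcal R: h(\fr)\leq y\}\ll p+y^2p^{-n}.
\end{equation}
We have $\alpha\equiv u\beta\bmod\fp^{n+1}$ for some $u\in U_n$. If
$\alpha/\beta$ and $\alpha'/\beta'$ are distinct and give the same $u$,
then $\alpha\beta'-\alpha'\beta$ is a non-zero element of $\fp^{n+1}$.
Their chordal distance on the Riemann sphere is therefore
$$
\frac{|\alpha\beta'-\alpha'\beta|}
{(|\alpha|^2+|\beta|^2)^{1/2}(|\alpha'|^2+|\beta'|^2)^{1/2}}
\geq\frac{\sqrt q}{2y}.
$$
Thus each $u$ accounts for $O(1+y^2/q)$ fractions, and \eqref{ht} follows.

Let $S(x)$ be the sum of $1/h(\fr)$ over all $\fr\in\mathcal R$ with
$h(\fr)\leq x$. Summing \eqref{ht} over dyadic intervals gives
\begin{equation}\label{inc}
S(y)-S(x)\ll p/x+yp^{-n}\qquad(1\leq x\leq y).
\end{equation}
A pair counted by $J_n(x)$ is determined by its quotient $\fr$ and its
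greatest common divisor, which can be any integral ideal of norm at most
$x/h(\fr)$. Hence $J_n(x)\asymp xS(x)$. On multiplying two such pairs, and
using the divisor bound, we find $J_n(x)^2\ll x^\epsilon J_n(x^2)$.
Together with \eqref{inc}, this yields
$$
S(x)^2\ll x^\epsilon S(x^2)\ll
x^\epsilon\left(S(x)+p/x+x^2p^{-n}\right),
$$
and so
$$
S(x)\ll x^\epsilon\left(1+p/x+x^2p^{-n}\right)^{1/2}.
$$
Take $x_0=p^{3/4}$ if $n=1$, and $x_0=p$ if $n=2$. In both cases
$S(x_0)\ll p^{\theta_n+\epsilon}$ and $p/x_0=p^{\theta_n}$. Since $S$ is
increasing, \eqref{inc} now gives
$S(x)\ll p^{\theta_n+\epsilon}+xp^{-n}$ for all $x\geq1$.
\end{proof}

Let $X$ and $Y$ be positive numbers with $XY=Q$. Integrate
$\Gamma(s)L(\bar\psi\chi,1+s)X^s$ along the line $\mathrm{Re}(s)=1$, move
the contour to $\mathrm{Re}(s)=-1$, and use \eqref{fe}. This gives the
standard formula
\begin{equation}\label{afe}
L_\chi=\sum_{\fa}\frac{\bar\psi(\fa)\chi(\fa)}{N\fa}\,e^{-N\fa/X}
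+W_\chi\sum_{\fa}\frac{\psi(\fa)\bar\chi(\fa)}{N\fa}\,e^{-N\fa/Y}
\qquad(\chi\in\cC_n),
\end{equation}
the sums being over integral ideals. Recall that
$|\psi(\fa)|\leq(N\fa)^{1/2}$.

To prove \eqref{ms}, take $X=Y=\sqrt Q$, so that $X\ll p^n$. The two sums
in \eqref{afe} are then complex conjugates, and it is enough to treat the
first. Cut it into the ranges $x/2<N\fa\leq x$, with $x=1,2,4,\dots$. The
set $\cC_n$ contains at least half of the characters of $G_n$. So, by
orthogonality, the mean square over $\cC_n$ of the piece indexed by $x$ is
$\ll e^{-x/X}J_n(x)/x$. Minkowski's inequality and Lemma \ref{J} give
$$
\langle|L_\chi|^2\rangle_n^{1/2}\ll\sum_x e^{-x/2X}
\left(p^{\theta_n+\epsilon}+xp^{-n}\right)^{1/2}
\ll p^{\theta_n/2+\epsilon},
$$
which is \eqref{ms}.

\medskip

For the rest of the proof, we take $n=2$. For $c\in G_2$, let $H(c)$ be the
sum of $\mathbf e(a)$ over the $p-1$ elements $a$ of the coset $c$.

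\begin{lem}\label{H}
We have $\sum_{c\in G_2}|H(c)|^4\ll p^{9/2}$. Moreover, for all $c\in G_2$,
\begin{equation}\label{Wav}
\left|\langle W_\chi\,\bar\chi(c)\rangle_2\right|\leq2p^{-3/2}|H(c)|.
\end{equation}
\end{lem}

\begin{proof}
Heath-Brown and Konyagin \cite[Theorem 2]{HK} prove that, uniformly for
integers $a$ prime to $p$,
$$
\sum_{r=1}^p\Bigl|\sum_{j=1}^p
\exp\left(2\pi i(a+rp)j^p/p^2\right)\Bigr|^4\ll p^{7/2}.
$$
Under the isomorphism $\cO_K/\fp^2\simeq\Z/p^2\Z$, the group $U_1$ consists
of the $j^p$ with $1\leq j<p$. The number of solutions of
$u_1+u_2=u_3+u_4$ in $U_1$ is therefore
$$
p^{-2}\sum_{b\bmod p^2}\Bigl|\sum_{u\in U_1}
\exp(2\pi ibu/p^2)\Bigr|^4\ll p^{-2}\left(p\cdot p^{7/2}+p^4\right)
\ll p^{5/2},
$$
where the term $p^4$ accounts for the $b$ divisible by $p$. Reduction maps
$U_2$ bijectively to $U_1$, so the same bound holds for the number of
solutions in $U_2$. By orthogonality of the additive characters modulo
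$\fp^3$, it follows that $(p-1)\sum_c|H(c)|^4\ll p^3\cdot p^{5/2}$. This is
the first assertion.

If a character $\chi$ of $G_2$ is not in $\cC_2$, then it is imprimitive
modulo $\fp^3$, and the sum $\tau(\chi)$ in \eqref{root} is zero. Hence
$\sum_{\chi\in\cC_2}\tau(\chi)\bar\chi(c)=p^2H(c)$, and \eqref{Wav} follows
from \eqref{root}.
\end{proof}

We cannot exclude that some ideals of very small norm have trivial class in
$G_2$, and we use a mollifier to remove them. Put
$$
X=p^{7/4},\qquad Y=Q/X\asymp p^{5/4},\qquad z=p^{1/16},
$$
and, writing $\mu$ for the M\"obius function on ideals, define
$$
D_\chi=\sum_{N\fd\leq z}\mu(\fd)\frac{\bar\psi(\fd)\chi(\fd)}{N\fd}.
$$
The last assertion of Proposition \ref{an} is an immediate consequence of
the next lemma.

\begin{lem}\label{first}
We have $\langle D_\chi L_\chi\rangle_2=1+O(p^{-1/2000})$.
\end{lem}

\begin{proof}
Write $\langle D_\chi L_\chi\rangle_2=\Sigma_1+\Sigma_2$, according to the
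two terms of \eqref{afe}.

We begin with $\Sigma_2$. Let $r_x(c)$ be the number of integral ideals of
norm at most $x$ in the class $c$. By H\"older's inequality and Lemma
\ref{H}, for any ideal $\fd$,
\begin{align*}
\sum_{N\fa\leq x}|H(\fa\fd^{-1})|
&\leq\Bigl(\sum_c r_x(c)\Bigr)^{1/2}\Bigl(\sum_c r_x(c)^2\Bigr)^{1/4}
\Bigl(\sum_c|H(c)|^4\Bigr)^{1/4}\\
&\ll x^{1/2}J_2(x)^{1/4}p^{9/8}.
\end{align*}
Apply \eqref{Wav} with $c$ the class of $\fa\fd^{-1}$, and cut the sum over
$\fa$ into dyadic ranges as before. Using Lemma \ref{J}, we obtain
\begin{align*}
\Sigma_2&\ll\sum_{N\fd\leq z}(N\fd)^{-1/2}
\sum_x e^{-x/2Y}J_2(x)^{1/4}p^{-3/8}\\
&\ll z^{1/2}Y^{1/4}p^{-3/8+\epsilon}\ll p^{-1/32+\epsilon}.
\end{align*}

Next, since $\bar\psi\chi$ is completely multiplicative,
$$
\Sigma_1=\sum_{\fc}\frac{\bar\psi(\fc)}{N\fc}\,b(\fc)\,
\langle\chi(\fc)\rangle_2,\qquad
b(\fc)=\sum_{\fd\mid\fc,\ N\fd\leq z}\mu(\fd)\,e^{-N(\fc\fd^{-1})/X}.
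$$
If $N\fc\leq z$, then $b(\fc)$ differs from $\sum_{\fd\mid\fc}\mu(\fd)$ by
$O(d(\fc)z/X)$. These $\fc$ therefore contribute $1+O(p^{-1})$. For all
$\fc$ we have $|b(\fc)|\leq d(\fc)e^{-N\fc/(zX)}$. As $zX=p^{29/16}$, the
ideals with $N\fc>p^{15/8}$ contribute $O(p^{-1})$.

It remains to treat the range $z<N\fc\leq p^{15/8}$. The mean
$\langle\chi(\fc)\rangle_2$ is $1$ if $\fc$ has trivial class in $G_2$, and
otherwise it is $0$ or $-1/(p-1)$. Hence this range contributes
\begin{equation}\label{mid}
\ll p^{\epsilon}\Bigl(p^{-1/16}
+\sup_{z\leq x\leq p^{15/8}}x^{-1/2}A_2(x)\Bigr).
\end{equation}
Write $x=p^u$ with $1/16\leq u\leq15/8$, and let $k$ be an integer nearest
to $3/u$. Then $2\leq k\leq48$ and $|ku-3|\leq u/2\leq15/16$. By Lemma
\ref{A},
$$
x^{-1/2}A_2(x)\ll p^\epsilon\left(p^{(2-ku)/(2k)}+p^{(ku-4)/(2k)}\right)
\ll p^{\epsilon-1/(32k)}\leq p^{\epsilon-1/1536}.
$$
On taking $\epsilon$ small enough, we obtain the lemma.
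\end{proof}

This completes the proof of Proposition \ref{an}, and with it the proofs of
Theorems \ref{main}, \ref{t1} and \ref{t2}.

\medskip

We close with two remarks on the first layer. If one knew that
$\langle|L_\chi|^2\rangle_1\ll p^\epsilon$, as the Lindel\"of hypothesis
predicts, then Proposition \ref{prod} would replace $5/8$ in Theorem
\ref{t2} by the constant $1/2$ of \cite{CLS2}. Secondly, the proof of Lemma
\ref{first} does not establish condition (i) of Theorem \ref{t2}. The
analogue of \eqref{mid} for $n=1$ requires $A_1(x)$ to be smaller than
$x^{1/2}$ by a power of $p$, whereas the bound $p^{1/k}+xp^{-1/k}$ of Lemma
\ref{A} is never less than $2x^{1/2}$.

\begin{thebibliography}{99}

\bibitem{BFKS} {\sc J. Bourgain, K. Ford, S. Konyagin, I. Shparlinski},
{\it On the divisibility of Fermat quotients}, Michigan Math. J. {\bf 59}
(2010), 313--328.

\bibitem{BKS} {\sc J. Bourgain, S. Konyagin, I. Shparlinski}, {\it Product
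sets of rationals, multiplicative translates of subgroups in residue rings,
and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008).

\bibitem{Ch} {\sc G. Chinta}, {\it Analytic ranks of elliptic curves over
cyclotomic fields}, J. Reine Angew. Math. {\bf 544} (2002), 13--24.

\bibitem{CLS1} {\sc J. Coates, Z. Liang, R. Sujatha}, {\it The
Tate-Shafarevich group for elliptic curves with complex multiplication},
J. Algebra {\bf 322} (2009), 657--674; arXiv:0901.3832.

\bibitem{CLS2} {\sc J. Coates, Z. Liang, R. Sujatha}, {\it The
Tate-Shafarevich group for elliptic curves with complex multiplication II},
Milan J. Math. {\bf 78} (2010), 395--416; arXiv:1005.4206.

\bibitem{dS} {\sc E. de Shalit}, Iwasawa theory of elliptic curves with
complex multiplication, Perspectives in Math. {\bf 3}, Academic Press
(1987).

\bibitem{Fe} {\sc B. Ferrero}, {\it Iwasawa invariants of abelian number
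fields}, Math. Ann. {\bf 234} (1978), 9--24.

\bibitem{GZ} {\sc H. Geng, S. Zhai}, {\it On Greenberg's conjecture for
elliptic curves}, arXiv:2612.29268.

\bibitem{Gi} {\sc R. Gillard}, {\it Fonctions $L$ $p$-adiques des corps
quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. Reine
Angew. Math. {\bf 358} (1985), 76--91.

\bibitem{GS} {\sc C. Goldstein, N. Schappacher}, {\it S\'eries d'Eisenstein
et fonctions $L$ de courbes elliptiques \`a multiplication complexe},
J. Reine Angew. Math. {\bf 327} (1981), 184--218.

\bibitem{Gr} {\sc R. Greenberg}, {\it Introduction to Iwasawa theory for
elliptic curves}, in Arithmetic algebraic geometry, IAS/Park City Math.
Ser. {\bf 9}, Amer. Math. Soc. (2001), 407--464.

\bibitem{HK} {\sc D. R. Heath-Brown, S. Konyagin}, {\it New bounds for
Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum},
Quart. J. Math. {\bf 51} (2000), 221--235.

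\bibitem{KS} {\sc J. Kwon, H.-S. Sun}, {\it Non-vanishing of special
$L$-values of cusp forms on $\mathrm{GL}(2)$ with totally split prime power
twists}, arXiv:1811.10976.

\bibitem{Ma} {\sc B. Mazur}, {\it Rational points of abelian varieties with
values in towers of number fields}, Invent. Math. {\bf 18} (1972),
183--266.

\bibitem{Mi} {\sc T. Miyake}, Modular forms, Springer (1989).

\bibitem{Ro} {\sc D. Rohrlich}, {\it On $L$-functions of elliptic curves
and cyclotomic towers}, Invent. Math. {\bf 75} (1984), 409--423.

\bibitem{Ru} {\sc K. Rubin}, {\it The ``main conjectures'' of Iwasawa
theory for imaginary quadratic fields}, Invent. Math. {\bf 103} (1991),
25--68.

\bibitem{Sc} {\sc L. Schneps}, {\it On the $\mu$-invariant of $p$-adic
$L$-functions attached to elliptic curves with complex multiplication},
J. Number Theory {\bf 25} (1987), 20--33.

\bibitem{Xu} {\sc R. Xu}, {\it Nonvanishing of special $L$-values of cusp
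forms on $\mathrm{GL}(2)$ with totally split prime power twists: without
the class number hypothesis}, arXiv:2610.03976.

\bibitem{St} {\it Central nonvanishing of Dirichlet twists and
stabilization in cyclotomic towers}, preprint, arXiv:2612.41574.

\end{thebibliography}
\end{document}
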